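\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Dihedral branched covers of spheres and real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We show that a closed four-manifold built without $1$- and $3$-handles is diffeomorphic to an irregular dihedral $p$-fold cover of $S^4$, branched along a surface with cone singularities, if and only if its intersection form has real multiplication by $\Z[2\cos(2\pi/p)]$. The condition is necessary for every simply-connected cover. For example, the $K3$ surface is such a cover only for $p=3$, and no simply-connected manifold with $b^+=1$ is one for $p=29$. The same construction shows that, for every odd prime $p$, every integral homology three-sphere is an irregular dihedral $p$-fold cover of $S^3$ branched along a knot.
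\end{abstract}

\maketitle

\section{Introduction}

Alexander showed that every closed oriented PL manifold is a branched cover of a sphere~\cite{Al}. In dimension three, Hilden, Hirsch and Montesinos proved that an irregular three-fold dihedral cover branched along a knot always suffices~\cite{Hi,Hr,Mo74}. In dimension four, one can use four sheets and an immersed branching surface~\cite{Pi}, or five sheets and an embedded one~\cite{IP}.

Three-fold dihedral covers are the first members of a family indexed by the odd primes~$p$. This family was studied by Cappell and Shaneson in dimension three~\cite{CS} and by Kjuchukova in dimension four~\cite{Kj}. Kjuchukova computed the Euler characteristic and signature of a dihedral cover whose branching surface has cone singularities, and took up the problem of deciding which simply-connected four-manifolds arise in this way. She solved it up to homeomorphism for odd intersection forms and a special class of branching sets with a two-bridge slice singularity. For $p=3$, further examples were found in~\cite{CK}. Blair, Cahn, Kjuchukova and Meier then proved that every closed four-manifold without $1$- and $3$-handles is a three-fold cover of $S^4$, branched along a surface with two singular points~\cite{BCKM}.

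For $p\geq5$ the homology of a cover is restricted~\cite{CM}, and to our knowledge no comparable realization theorem has been available in either dimension. The difficulty is that the basic operation, attaching a band to the branching set, performs $\frac{p-1}{2}$ surgeries on the cover at once. We show that, for homology three-spheres and for four-manifolds without $1$- and $3$-handles, this imposes no restriction beyond a homological one.

Throughout, $p=2m+1$ is an odd prime and manifolds are connected and oriented. We do not distinguish between the smooth and PL categories. The dihedral group $D_p$ acts on $\Z/p$ by the maps $x\mapsto\pm x+c$, and $s_c$ is the reflection fixing $c$.

\begin{defn}\label{def:cover}
A $p$-fold branched cover of $S^3$ or $S^4$ is an \emph{irregular dihedral cover} if its monodromy is a surjection onto $D_p$ which sends meridians to reflections. In $S^3$ the branching set is a link. In $S^4$ it is, as in~\cite{Kj}, a closed surface which is locally flat except at finitely many \emph{singular points}, near which it is the cone on a knot. The covering space is required to be a manifold.
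\end{defn}

Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$. Extend the notation to $t\in\Z/p$ by setting $e_0=0$ and $e_{-t}=-e_t$. The formula
\[
\Lambda e_t=e_{t-1}+e_{t+1}
\]
defines a symmetric $m\times m$ matrix with eigenvalues $2\cos(2\pi j/p)$, $1\leq j\leq m$. Thus $R:=\Z[\Lambda]$ is a copy of $\Z[\zeta+\zeta^{-1}]$, the ring of integers of the real subfield of $\mathbb{Q}(\zeta)$, where $\zeta=e^{2\pi i/p}$. An $n\times n$ matrix $h$ over $R$ can be read as an $mn\times mn$ integer matrix, which we denote by $\hat h$.

\begin{defn}\label{def:RM}
A unimodular symmetric bilinear form over $\Z$ has \emph{real multiplication by $R$} if it is isomorphic to $\hat h$ for some symmetric matrix $h$ over $R$.
\end{defn}

\begin{thm}[Necessary condition]\label{thm:nec}
If a closed simply-connected four-manifold is an irregular dihedral $p$-fold cover of $S^4$, then its intersection form has real multiplication by $R$.
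\end{thm}

Our main result is the converse, which holds up to diffeomorphism.

\begin{thm}[Sufficient condition]\label{thm:suf}
Let $Y$ be a closed smooth four-manifold which has a handle decomposition without $1$- and $3$-handles. If the intersection form of $Y$ has real multiplication by $R$, then $Y$ is diffeomorphic to an irregular dihedral $p$-fold cover of $S^4$, branched along a connected surface with two singular points.
\end{thm}

For $p=3$ we have $R=\Z$, and this is the result of~\cite{BCKM} quoted above. The hypothesis on handles is satisfied by the elliptic surfaces $E(n)$, by smooth hypersurfaces in $\CP^3$, and by connected sums of such manifolds with either orientation~\cite{GS}. Whether every closed simply-connected smooth four-manifold satisfies it is Problem~4.18 of~\cite{Ki}. Up to homeomorphism we obtain the following.

\begin{cor}\label{cor:homeo}
Let $Y$ be a closed simply-connected smooth four-manifold which is non-spin or satisfies $b_2(Y)\geq\frac{11}{8}|\sigma(Y)|$. Then $Y$ is homeomorphic to an irregular dihedral $p$-fold cover of $S^4$ if and only if its intersection form has real multiplication by $R$.
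\end{cor}

The Euler characteristic formula of~\cite{Kj} shows that $m$ divides the second Betti number of a simply-connected cover of $S^4$. Real multiplication is a strictly stronger condition, and it depends on the arithmetic of $R$. We say that $R$ has \emph{units of all signatures} if every choice of signs at its $m$ real embeddings is attained by a unit. This is the case for $p\leq23$, but not for $p=29$; see~\cite{DDK} and the class number tables in~\cite{Wa}.

\begin{cor}\label{cor:explicit}
Let $Y$ be a closed smooth four-manifold without $1$- and $3$-handles, and let ``cover'' mean irregular dihedral $p$-fold cover of $S^4$.
\begin{enumerate}
\item If $R$ has units of all signatures and $Y$ is non-spin, then $Y$ is a cover if and only if $m$ divides $b_2(Y)$.
\item If $R$ does not have units of all signatures, no simply-connected cover has $b^+=1$.
\item If $Y$ is a spin cover, then $p-1$ divides $b_2(Y)$. For $p=5$, a spin manifold $Y$ is a cover if and only if $4$ divides $b_2(Y)$.
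\item The $K3$ surface is a cover if and only if $p=3$.
\end{enumerate}
\end{cor}

For instance, the homeomorphic but non-diffeomorphic manifolds $E(3)$ and $5\CP^2\#29\overline{\CP}{}^2$ are both five-fold covers, while $S^2\times S^2$ is not.

In dimension three, the theorem of Hilden, Hirsch and Montesinos fails for $p\geq5$, because $m$ divides the first Betti number of any cover (Remark~\ref{rem:three}). It survives for homology spheres.

\begin{thm}\label{thm:spheres}
For every odd prime $p$, every integral homology three-sphere is an irregular dihedral $p$-fold cover of $S^3$ branched along a knot.
\end{thm}

For arbitrary three-manifolds, being a cover depends only on a fixed term of the Goussarov--Habiro filtration by $Y_k$-equivalence~\cite{Go,Ha}, which we recall in Section~\ref{sec:construct}.

\begin{thm}\label{thm:finite}
Let $p\geq5$ and let $M$ and $M'$ be $Y_{p-3}$-equivalent closed three-manifolds. If $M$ is an irregular dihedral $p$-fold cover of $S^3$, then so is $M'$.
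\end{thm}

The idea behind the constructions is as follows. A clasper in the base has $p$ lifts, and we wish to perform surgery on just one of them. We show that each leaf can be used to make one unwanted lift trivial, so every clasper with at least $p-1$ leaves is realized exactly. Claspers with fewer leaves are realized up to handle slides and claspers of higher degree, using the fact that a reflection fixes exactly one sheet. We rely on the band construction of Montesinos~\cite{Mo75,Mo78} and on the clasper calculus of~\cite{Go,Ha,GGP}. Claspers were lifted to cyclic covers in~\cite{GK}, and surgery descriptions of dihedral covers were given in~\cite{KM}.

\begin{rem}
We do not treat composite $p$ or bases other than spheres, and the branching surface in Theorem~\ref{thm:suf} may be non-orientable. Removing the hypothesis on handles is, as far as we know, open even for $p=3$; compare~\cite{BCKM}.
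\end{rem}

Theorem~\ref{thm:nec} is proved in Section~\ref{sec:forms}. Section~\ref{sec:sym} studies the framed links which arise by lifting bands. Theorems~\ref{thm:suf}, \ref{thm:spheres} and~\ref{thm:finite} and Corollary~\ref{cor:homeo} are proved in Section~\ref{sec:construct}. Appendix~\ref{app} contains the arithmetic needed for Corollary~\ref{cor:explicit}.

\section{Intersection forms of dihedral covers}\label{sec:forms}

An irregular dihedral cover has no covering transformations, but its fibers are $p$-gons, and sending a point to the sum of its two neighbors defines an operator on homology. This is the mechanism which produces real multiplication on the Jacobians of dihedral covers of the line~\cite{El}. We check that the resulting module is free and that the operator is self-adjoint.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $f\colon Y\to S^4$ be the cover and let $Z\to S^4$ be the associated regular cover. Its group is $D_p=\langle g,s\rangle$, where $g$ is a rotation and $s$ a reflection, and $Y=Z/\langle s\rangle$. Triangulate $S^4$ with the branching set as a subcomplex, and lift the triangulation. Let $\pi\colon Z\to Y$ be the projection and let $\tau(\pi z)=z+sz$ be the transfer on simplicial chains. Define a chain map
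\[
\Theta=\pi_*\,g\,\tau\colon C_*(Y)\to C_*(Y).
\]

\emph{Step 1. $H_2(Y)$ is a free $R$-module.} The simplices of $Y$ over a simplex of $S^4$ are the orbits on $\Z/p$ of the local monodromy group, which is trivial, generated by one reflection, or all of $D_p$. In these terms $\Theta[x]=[x-1]+[x+1]$. Let $C'$ be the kernel of the surjection $f_*\colon C_*(Y)\to C_*(S^4)$, and consider the part of $C'$ over one simplex.

If the local group is trivial, this part is the augmentation ideal of $\Z[\Z/p]$. It is isomorphic to $\Z[\zeta]$, with $\Theta$ acting as $\zeta+\zeta^{-1}$. So it is a free $R$-module, with basis $[1]-[0]$ and $[0]-[-1]$. If the local group is $\langle s_0\rangle$, it is a quotient of this module in which the two generators become opposite. It is then cyclic and of rank $m$ over $\Z$, hence free. If the local group is $D_p$, it is zero. Thus $C'$ is a finite complex of free $R$-modules, with $\Lambda$ acting as $\Theta$.

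Since $Y$ is simply-connected and $f$ has degree $p$, the long exact sequence shows that the only non-zero homology groups of $C'$ are $H_2(C')=H_2(Y)$ and $H_3(C')=\Z/p$. The only prime of $R$ over $p$ is the principal ideal $(2-\Lambda)$. Hence $H_3(C')\cong R/(2-\Lambda)$ is zero in $K_0(R)$, and the class of $H_2(Y)$ is that of a free module. As $H_2(Y)$ is torsion-free and $R$ is a Dedekind domain, $H_2(Y)$ is free, say of rank~$n$.

\emph{Step 2. The form is $\hat h$.} Remove the preimages of the singular points. This does not change the intersection form of $Y$, and it makes $Z$ an oriented manifold on which $D_p$ acts preserving orientation. For $a,b\in H_2(Y)$, the classes $\tau a$ and $\tau b$ are fixed by $s$, and $sg^{-1}s=g$. Therefore
\[
\Theta a\cdot b=g\tau a\cdot\tau b=\tau a\cdot g^{-1}\tau b=\tau a\cdot g\tau b=a\cdot\Theta b.
\]
The $R$-module $\Z^m$ is free of rank one, generated by $e_1$, so we may identify $H_2(Y)$ with $(\Z^m)^n$. Since $\Lambda$ is a symmetric matrix and $\Theta$ is self-adjoint, every $m\times m$ block of the intersection matrix commutes with $\Lambda$. Each block is thus an $R$-linear endomorphism of $\Z^m$, that is, an element of $R$. Elements of $R$ are symmetric matrices, so the blocks form a symmetric matrix $h$ over $R$.
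\end{proof}

\begin{rem}\label{rem:three}
For a cover $M\to S^3$, the same chain complex makes $H_1(M)$ an $R$-module, so $m$ divides $b_1(M)$; compare~\cite{CM}.
\end{rem}

\section{Symmetric links}\label{sec:sym}

Let $f\colon M\to S^3$ be an irregular dihedral $p$-fold cover with branching set $L$. The points over $x\in S^3-L$ are called \emph{sheets}. We label them by $\Z/p$, up to the action of $D_p$, and say that sheets $j$ and $j\pm t$ are at \emph{distance} $t$, for $0\leq t\leq m$. The \emph{color} of a meridian is its monodromy. Over each component of $L$ lies one curve of branching index one, the \emph{pseudo-branch curve}.

We will often use the following operation. Given an arc $\delta\subset M$ in general position, push a thin finger of $\delta$ across a pseudo-branch curve. We call this a \emph{detour}. It is an isotopy of $\delta$, which can be chosen to avoid any given graph in general position. Downstairs, it inserts into $f(\delta)$ a meridian whose color fixes the sheet containing $\delta$. So if that sheet is labeled $0$, a detour changes transport along $f(\delta)$ by $j\mapsto-j$.

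A \emph{band} is an embedded rectangle meeting $L$ in two opposite sides. It is \emph{colored} if the meridians at its two ends have the same color when compared along its core. Label the sheets along the core so that this color is $s_0$. For $1\leq t\leq m$, the lifts of the core in sheets $t$ and $-t$ form a circle, framed by the preimage of the band. We call it the \emph{circle of type $t$}. The lift in sheet $0$ is an arc, which we call \emph{idle}. A half twist in the band changes the framing of each circle by $\pm1$.

\begin{defn}
A framed link $K\subset M$ is \emph{symmetric} with respect to $f$ if it consists of all the circles of finitely many disjoint colored bands. We call $(M,K)$ a \emph{symmetric pair} if such an $f$ exists. The link $K$ may be empty.
\end{defn}

Over a neighborhood of a colored band, $f$ consists of $m$ double branched covers and one trivial sheet. The construction of Montesinos~\cite{Mo75,Mo78}, applied to each double cover, gives the following.

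\begin{lem}\label{lem:band}
Let $L'$ be obtained from $L$ by surgery along a colored band. Then $f$ extends to a cover of $S^3\times I$ branched along the trace of the band surgery. Its total space is $M\times I$ with $2$-handles attached along the $m$ framed circles of the band.
\end{lem}

In particular, surgery on all the circles of some of the bands turns a symmetric pair into a symmetric pair.

Our first aim is to show that one circle of each band can be prescribed arbitrarily, provided we give up control of the others. Let $K$ be symmetric. Let $\Gamma$ be the fundamental group of the complement in $S^3$ of $L$ and the bands of $K$, and let $\Gamma_0$ be the kernel of the monodromy. If the monodromy of $\gamma\in\Gamma$ fixes the sheet $c$, let $\phi_c(\gamma)\in\pi_1(M-K,c)$ be the lift of $\gamma$ starting at $c$.

\begin{lem}\label{lem:two}
For distinct sheets $a$ and $b$, the homomorphism
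\[
(\phi_a,\phi_b)\colon\Gamma_0\to\pi_1(M-K,a)\times\pi_1(M-K,b)
\]
is surjective.
\end{lem}

\begin{proof}
The map $\phi_c$ is surjective on the stabilizer of $c$ in $\Gamma$. A meridian of $L$ of color $s_c$ lifts to a meridian of a pseudo-branch curve, so it lies in the kernel of $\phi_c$. Such a meridian and $\Gamma_0$ generate the stabilizer. Hence $\phi_c$ is already surjective on $\Gamma_0$. Let $N_c=\Gamma_0\cap\ker\phi_c$. It suffices to show that $N_aN_b=\Gamma_0$.

Conjugation by a meridian of color $s_c$ acts trivially on $\Gamma_0/N_c$, so it preserves the subgroup $N_cN_{c+d}$. It also carries $N_{c+d}$ to $N_{c-d}$. Therefore $N_cN_{c+d}=N_{c-d}N_c$ for all $c$ and~$d$. Take $d=b-a$, which generates $\Z/p$. We find that $N:=N_aN_b$ is the product of all the $N_c$, and so is normal in $\Gamma$.

The group $\Gamma$ is generated by meridians of $L$ and meridians of the bands. A meridian of a band lies in $N_c$, where $c$ is the idle sheet. The product of any two meridians of color $s_c$ lies in $N_c$ as well. So $\Gamma/N$ is generated by involutions $x_c$, $c\in\Z/p$, which satisfy $x_cx_{c'}x_c=x_{2c-c'}$. These relations show that $x_0$ and $x_1$ generate, and that $x_{c+1}x_c=x_1x_0$ for all $c$. Hence
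\[
(x_1x_0)^p=(x_px_{p-1})(x_{p-1}x_{p-2})\cdots(x_1x_0)=1.
\]
Thus $\Gamma/N$ has order at most $2p$, and $N=\Gamma_0$.
\end{proof}

\begin{prop}\label{prop:one}
Let $K$ be symmetric with respect to $f$, let $J=J_1\cup\dots\cup J_q$ be a framed link in $M-K$, and let $t_1,\dots,t_q\in\{1,\dots,m\}$. There are colored bands $\beta_1,\dots,\beta_q$, disjoint from each other and from the bands of $K$, such that the circles $B_i$ of type $t_i$ of $\beta_i$ form a framed link isotopic to $J$ in $M-K$.
\end{prop}

\begin{proof}
Start with small bands, each having both ends on a short arc of $L$. Their circles are null-homotopic in $M-K$. Reroute $\beta_i$ along a loop $\gamma\in\Gamma_0$ based on its core. The band remains colored, and the loops $\phi_{t_i}(\gamma)$ and $\phi_{-t_i}(\gamma)^{-1}$ are inserted into $B_i$. By Lemma~\ref{lem:two}, we can thus make $B_i$ homotopic to $J_i$ in $M-K$.

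It remains to realize crossing changes of the link $\bigcup B_i$. A crossing change is a finger move along an arc $\delta$ from $B_i$ to $B_j$, where possibly $i=j$. By general position, $f(\delta)$ is embedded and its interior misses $L$ and all bands. Push a finger of $\beta_i$ along $f(\delta)$ and across $\beta_j$. Label the sheets along $f(\delta)$ so that $\delta$ lies in sheet $0$. At the initial point of $f(\delta)$ the circle $B_i$ occupies two sheets $0$ and $u$, and at the terminal point $B_j$ occupies two sheets $0$ and $u'$. After a detour of $\delta$ if necessary, we have $u\neq u'$. Then the finger in sheet $0$ makes the desired crossing change. The finger in sheet $u$ crosses no part of $K\cup\bigcup B_l$, so it changes this link by an isotopy. Finally, correct the framings by half twists in the bands.
\end{proof}

Next we determine which linking matrices can be realized. Note that the dihedral cover of a disk with two branch points of distinct colors is connected and has Euler characteristic $p-2m=1$. Consequently, the cover of a ball branched along two parallel strands of distinct colors is a ball. Doubling, we see that $S^3$ is a dihedral cover of $S^3$ branched along the two-component unlink.

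\begin{lem}\label{lem:matrix}
For every symmetric matrix $h$ over $R$ there is a symmetric pair $(S^3,K)$ with linking matrix $\hat h$.
\end{lem}

\begin{proof}
Use the cover just described. Orient each band, and orient its circle of type $t$ as the lift in sheet $t$ minus the lift in sheet $-t$. The linking matrix is then made of $m\times m$ blocks, one for each pair of bands. Define $\Lambda_re_t=e_{t+r}+e_{t-r}$. The matrices $\Lambda_1,\dots,\Lambda_m$ correspond to the numbers $\zeta^r+\zeta^{-r}$, so they form a $\Z$-basis of $R$.

Push a finger of one band across another band, along an arc which transports sheet $u$ to sheet $u+r$. Such an arc exists for every $r$. There is one crossing change in each sheet, and the linking number of the circles of types $t$ and $t'$ changes by
\[
\pm\langle e_{t+r}+e_{t-r},\,e_{t'}\rangle,
\]
where we are free to choose the sign. So the corresponding block changes by $\pm\Lambda_r$. Likewise, pushing a band across itself changes its diagonal block by $\pm2\Lambda_r$. Starting with $n$ small bands whose circles form a $0$-framed unlink, we obtain all symmetric matrices with diagonal entries in $2R$.

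The prime $2$ is unramified in $R$, so squaring is a bijection of $R/2R$. Given $h$, choose $u_i\in R$ with $u_i^2\equiv h_{ii}\pmod 2$, and realize the matrix $h+\operatorname{diag}(u_i^2)$. Add $n$ more small bands, whose circles form a $(+1)$-framed unlink $U$. By finger moves of the old bands, arrange that the block between the $i$th old band and the $i$th new band is $u_i$, and that the other such blocks vanish. Surgery on $U$ gives a symmetric pair in $S^3$, and subtracts $\operatorname{diag}(u_i^2)$ from the matrix.
\end{proof}

The last lemma of this section makes the branching sets connected. It uses the $p$-fold version of the Montesinos move.

\begin{lem}\label{lem:knots}
Every symmetric pair is symmetric with respect to a cover whose branching set $L$ is a knot, and for which surgery along all the bands turns $L$ into a knot $L'$.
\end{lem}

\begin{proof}
Bring any two strands of $L$ together inside a ball disjoint from the bands. By choosing the path along which we do so, we may assume that their colors are distinct. Insert $p$ half twists. This does not change the monodromy on the boundary of the ball, and the preimage of the ball is a ball both before and after. So $(M,K)$ is unchanged. Since $p$ is odd, the two strands are reconnected. Twisting one of them first, we can obtain either of the two possible reconnections.

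If there are no bands, these moves make $L$ a knot. Otherwise, denote the corners of the $i$th band by $a_i,b_i,c_i,d_i$, so that $L$ contains the sides $a_ib_i$ and $c_id_i$, while $L'$ contains $a_ic_i$ and $b_id_i$. Use the moves to arrange that the rest of $L$ consists of arcs joining $a_i$ to $d_i$ and $c_i$ to $b_{i+1}$, with indices read cyclically. Then $L$ and $L'$ are both connected.
\end{proof}

\section{Constructing dihedral covers}\label{sec:construct}

We first recall what we need about claspers. A \emph{$Y_k$-tree}, $k\geq1$, in a three-manifold $E$ is a tree clasper with $k$ nodes. It is a framed embedded unitrivalent tree with $k$ trivalent vertices and with a framed knot, called a \emph{leaf}, attached at each of its $k+2$ ends. Surgery on a $Y_k$-tree $T$ replaces a regular neighborhood of $T$ by another handlebody, and gives a manifold $E_T$. It preserves homology, and in a homology sphere it preserves the linking numbers of curves disjoint from $T$. These surgeries generate \emph{$Y_k$-equivalence}. For a pair $(M,K)$, where $K$ is a framed link, we apply them in the exterior of $K$ and write $(M,K)_T$.

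A leaf is \emph{trivial} if it bounds a disk which induces its framing and whose interior misses $T$. Facts (C1)--(C4) below are due to Goussarov and Habiro~\cite{Go,Ha}; see also~\cite{GGP} and~\cite[Appendix~E]{Oh}.
\begin{enumerate}
\item[(C1)] If a leaf of $T$ is trivial, there is a diffeomorphism $E_T\cong E$ which is the identity outside a regular neighborhood of the union of $T$ and the disk.
\item[(C2)] Surgery on a $Y_k$-tree can be undone by surgeries on $Y_k$-trees.
\item[(C3)] Up to $Y_{k+1}$-equivalence, the result of surgery on a disjoint union of $Y_k$-trees depends only on the isotopy classes of the individual trees.
\item[(C4)] Suppose a leaf of $T$ is split into two framed knots by an arc starting at the point where the edge is attached. Up to $Y_{k+1}$-equivalence, surgery on $T$ equals surgery on two disjoint copies of $T$, each having one of these knots in place of the leaf.
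\item[(C5)] Two framed links in homology spheres which have the same linking matrix give $Y_1$-equivalent pairs.
\end{enumerate}
Fact (C5) combines Matveev's theorem that every homology sphere is $Y_1$-equivalent to $S^3$~\cite{Ma} with the classification of links up to $\Delta$-moves by their linking numbers~\cite{Ma,MN}.

The next two lemmas let us pass between trees in a cover and trees in the base.

\begin{lem}\label{lem:lift}
Let $(M,K)$ be symmetric, and let $C$ be a $Y_k$-tree in $S^3$ disjoint from $L$ and the bands. Suppose that all leaves of $C$ have trivial monodromy, and that one of them is a small $0$-framed meridian of a band, with spanning disk missing the rest of $C$. Then surgery on the $p$ lifts of $C$ turns $(M,K)$ into a symmetric pair.
\end{lem}

\begin{proof}
The cover is trivial over a regular neighborhood of $C$, so it extends over the surgered base. The total space is $M$ surgered along the lifts of $C$, and $K$ still consists of the circles of the bands. If we forget the bands, one leaf of $C$ is trivial. So the new base is $S^3$, by (C1).
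\end{proof}

\begin{lem}\label{lem:hopf}
Let $(M,K)$ be symmetric, let $J_1,\dots,J_q$ be distinct leaves of a $Y_k$-tree $T\subset M-K$, and let $t_1,\dots,t_q\in\{1,\dots,m\}$. There are further colored bands, whose circles enlarge $K$ to a symmetric link $K^+$, and a $Y_k$-tree $T'\subset M-K^+$, with the following properties.
\begin{enumerate}
\item Surgery on $K^+-K$ turns $(M,K^+,T')$ into $(M,K,T)$, up to isotopy.
\item The leaf $J_i'$ of $T'$ corresponding to $J_i$ is a lift of a small $0$-framed meridian of a band, in a sheet at distance $t_i$ from the idle sheet.
\item The other leaves are unchanged, except that a leaf which is a small meridian of $J_i$ becomes a small meridian of $J_i'$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:one}, after an isotopy of $T$ there are bands $\beta_i$ whose circles $B_i$ of type $t_i$ are framed parallels of the $J_i$. Let $\alpha_i$ be a small band with its two ends on $L$, on either side of one foot of $\beta_i$. Twist it so that its circles are $0$-framed. For each $t$, the circle of type $t$ of $\alpha_i$ is a meridian of the circle of type $t$ of $\beta_i$. We take $\alpha_i$ so small that the disks bounded by these meridians miss $T$.

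Surgery on a framed knot and a $0$-framed meridian of it changes nothing outside a neighborhood of the knot and the meridian disk. So surgery on all the circles of the $\alpha_i$ and $\beta_i$ returns $(M,K,T)$. Now slide each leaf $J_i$ over $B_i$. This is an isotopy in the surgered manifold, and it turns $J_i$ into a small $0$-framed meridian of the circle of type $t_i$ of $\alpha_i$. The edge ending on $J_i$, and any leaf which is a small meridian of $J_i$, are carried along. The result is $T'$.
\end{proof}

Suppose that all leaves of $T'$ are lifts of disjoint small loops in the base with trivial monodromy. After a perturbation of the edges, $f$ maps $T'$ homeomorphically onto a $Y_k$-tree $C$ disjoint from $L$ and the bands. We denote the lifts of $C$ by $T'_j$, $j\in\Z/p$, where $T'_0=T'$. A detour in the edge ending at a given leaf is an isotopy of $T'$ in $M-K^+$. Its effect on the other lifts is that $T'_j$ and $T'_{-j}$ exchange their copies of that leaf.

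\begin{prop}\label{prop:exact}
If $(M,K)$ is symmetric and $T\subset M-K$ is a $Y_k$-tree with $k\geq p-3$, then $(M,K)_T$ is symmetric.
\end{prop}

\begin{proof}
The tree has at least $p-1=2m$ leaves. Apply Lemma~\ref{lem:hopf} to all of them, choosing the types so that each of $1,\dots,m$ occurs at least twice. The $i$th leaf of $T'_j$ encircles an idle arc for exactly one value of $j$. This value is $t_i$ or $-t_i$, and a detour changes its sign. We can therefore arrange that, for every $j\neq0$, some leaf of $T'_j$ encircles an idle arc.

Idle arcs are not part of $K^+$, so such a leaf bounds a disk disjoint from $K^+$ and from the rest of the lifts. By (C1), surgery on all $p$ lifts gives $(M,K^+)_{T'}$. This pair is symmetric by Lemma~\ref{lem:lift}. Surgery on $K^+-K$ turns it into $(M,K)_T$, which is symmetric by Lemma~\ref{lem:band}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
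Apply (C2) and Proposition~\ref{prop:exact} with $K$ empty.
\end{proof}

We turn to trees with fewer leaves. Call a tree \emph{local} if one of its leaves is either a small $0$-framed meridian of another leaf, or a small $(\pm1)$-framed unknot in a ball which meets the rest of the tree only in the adjacent edge.

\begin{lem}\label{lem:local}
If $(M,K)$ is symmetric and $T\subset M-K$ is a local $Y_k$-tree, then $(M,K)_T$ is $Y_{k+1}$-equivalent to a symmetric pair.
\end{lem}

\begin{proof}
Let $J$ be the small leaf. Apply Lemma~\ref{lem:hopf} to all the other leaves, with arbitrary types. We will position $J$ so that each $T'_j$ with $j\neq0$ has a trivial leaf when considered by itself in $M-K^+$.

\emph{Case 1. $J$ is a meridian of another leaf $J'$.} Then $J$ and $J'$ are lifts of a small Hopf link in the base. The copy of $J$ in $T'_j$ links the copy of $J'$ in $T'_{\epsilon j}$, for a fixed sign $\epsilon$. After a detour in the edge ending at $J$, we may assume that $\epsilon=-1$. For $j\neq0$, the copy of $J$ in $T'_j$ then links only the different tree $T'_{-j}$, as required.

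\emph{Case 2. $J$ is a $(\pm1)$-framed unknot.} By symmetry, assume that the framing is $+1$. In a small ball meeting $L$ in one strand, let $\ell$ be the $(2,1)$-cable of a meridian of $L$. It is an unknot which winds twice around $L$, so it has trivial monodromy. The cabling torus gives $\ell$ the framing $2$; we give it the framing $1$. In the unbranched sheet, $\ell$ lifts to a $1$-framed unknot. In each doubly covering ball, it lifts to two $(1,1)$-curves on an unknotted torus. Their torus framing is $1$, so their lifted framing is $0$. Isotope $T'$ so that $J$ is the lift of $\ell$ in the unbranched sheet. The other lifts then have the required property.

In both cases, since $T$ has at least three leaves, some leaf of $C=f(T')$ is a meridian of a band whose disk misses the rest of $C$. By Lemma~\ref{lem:lift}, surgery on all the $T'_j$ gives a symmetric pair. By (C3) and (C1), this pair is $Y_{k+1}$-equivalent to $(M,K^+)_{T'}$. Surgery on $K^+-K$ completes the proof.
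\end{proof}

For formal sums of $Y_k$-trees in $E$, let $\equiv$ be the equivalence relation generated by isotoping individual trees, deleting trees with a trivial leaf, and splitting leaves as in (C4). By (C1), (C3) and (C4), surgeries on disjoint representatives of equivalent sums give $Y_{k+1}$-equivalent results. Fix a tree $T$ and one of its leaves. Let $T(J)$ be the tree obtained by replacing this leaf with an oriented framed knot $J$, based at the end of the adjacent edge. The following is a form of the usual multilinearity of clasper surgery.

\begin{lem}\label{lem:linear}
If $[J]=[J_1]+\dots+[J_r]$ in $H_1(E)$, where $r\geq0$, then
\[
T(J)\equiv T(J_1)+\dots+T(J_r)+(\text{a sum of local trees}).
\]
\end{lem}

\begin{proof}
By (C4), $T(J)$ is additive under composition of based framed knots. Composing a leaf with its reverse gives a trivial leaf. So the $\equiv$-classes form an abelian group, and the sums of local trees form a subgroup $\mathcal L$.

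Let $W$ be the exterior in $E$ of the tree $T$ with the chosen leaf removed. A crossing change of $J$ with itself amounts to composing $J$ with a loop which, taken alone, is a trivial leaf. It therefore does not change the class of $T(J)$. Changing the framing of $J$ by $\pm1$ adds a local tree. Modulo $\mathcal L$, then, $J\mapsto T(J)$ is a homomorphism from $\pi_1(W)$ to an abelian group, and it factors through $H_1(W)$. The kernel of $H_1(W)\to H_1(E)$ is generated by the meridians of the other leaves, and these give local trees.
\end{proof}

Two pairs are \emph{slide-equivalent} if they are related by orientation-preserving diffeomorphisms and handle slides.

\begin{lem}\label{lem:slide}
Let $K_a\neq K_b$ be components of $K$. Suppose that one leaf of $T$ is a small $0$-framed meridian of $K_b$ and another is a close framed parallel of $K_a$. Then $(M,K)_T$ is slide-equivalent to $(M,K)$.
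\end{lem}

\begin{proof}
Let $D$ be the meridian disk. By (C1) we have $(M,K)_T\cong(M,K')$, where $K'$ is obtained by modifying $K_b$ near $T\cup D$. Let $M'$ be the result of surgery on $K_a$. In $M'$ the parallel leaf is also trivial, and it bounds a disk $D'$ disjoint from $K-K_a$.

A regular neighborhood $V$ of $T\cup D\cup D'$ in $M'$ is a handlebody. The two disks give two diffeomorphisms $V_T\to V$ which are the identity on the boundary. These are isotopic relative to the boundary, because $V$ is a handlebody. The first produces the link $K'-K_a$, and the second produces $K-K_a$. So these framed links are isotopic in $M'$. Each passage of a generic isotopy through the core of the surgery torus is a handle slide over $K_a$.
\end{proof}

We can now prove the statement from which both realization theorems follow.

\begin{prop}\label{prop:main}
Let $K$ be a framed link, possibly empty, in a homology sphere $M$. Suppose that its linking matrix is unimodular and equal to $\hat h$ for a symmetric matrix $h$ over $R$. Then $(M,K)$ is slide-equivalent to a symmetric pair.
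\end{prop}

\begin{proof}
Let $\cS$ be the class of pairs, consisting of a homology sphere and a framed link with unimodular linking matrix, which are slide-equivalent to symmetric pairs. By Lemma~\ref{lem:matrix} and (C5), the given pair is $Y_1$-equivalent to a member of $\cS$. We show, by descending induction on $k\geq1$, that $\cS$ is closed under surgery on $Y_k$-trees. By (C2), it is then closed under $Y_k$-equivalence.

\emph{Step 1. Trees of high degree and local trees.} The band of a handle slide can be made disjoint from a given tree, and then the slide commutes with surgery on the tree. So Proposition~\ref{prop:exact} proves the claim for $k\geq p-3$. This finishes the case $p=3$. Now let $p\geq5$, and assume the claim for $k+1$. By Lemma~\ref{lem:local}, $\cS$ is closed under surgery on local $Y_k$-trees.

\emph{Step 2. Reduction to homology classes.} Fix a linking matrix $Q$, of size $d$. For any pair $(M,K)\in\cS$ with this matrix, linking numbers identify $H_1(M-K)$ with $\Z^d$. The meridians $\mu_a$ form the standard basis. The framed parallels $\lambda_a$ are the columns of $Q$, so they form a basis too.

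Call a triple of classes $(x,y,z)$ \emph{good} if, for every such pair and every $Y_k$-tree $T$ having three distinct leaves which represent $x,y,z$ with some orientations, the pair $(M,K)_T$ lies in $\cS$. Goodness does not depend on the order or the signs of the classes. We must show that every triple is good.

Suppose that $T\equiv T_1+\dots+T_r+(\text{local trees})$, and that each $T_i$ has three leaves representing a good triple. Choose disjoint representatives, such that the small disks spanned by the small leaves of the local trees miss the other trees. Perform the surgeries one at a time. None of them changes any linking numbers, so we remain in $\cS$ throughout. The result is $Y_{k+1}$-equivalent to $(M,K)_T$, which therefore lies in $\cS$. By Lemma~\ref{lem:linear}, we conclude that $(0,y,z)$ is good, and that good triples are closed under addition in each entry. This completes the inductive step if $d=0$.

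\emph{Step 3. Handle slides.} Let $d>0$. Since $m$ divides $d$, we have $d\geq2$. If $T$ has leaves representing $\mu_b$ and $\lambda_a$ with $a\neq b$, then two applications of Lemma~\ref{lem:linear} give $T\equiv T_0+(\text{local trees})$, where $T_0$ is as in Lemma~\ref{lem:slide}. Performing the surgery on $T_0$ first and arguing as in Step~2, we see that $(\mu_b,\lambda_a,z)$ is good for all $z$.

Now expand the first entry of an arbitrary triple in the $\mu_b$, and the other two in the $\lambda_a$. The only triples not yet known to be good are those of the form $(\mu_b,\lambda_b,\lambda_b)$. Choose $c\neq b$, and slide $K_b$ over $K_c$ so as to subtract it. For the new link, the class $\mu_b+\mu_c$ is that of the meridian of the $c$th component, and $\lambda_b-\lambda_c$ is that of the parallel of the $b$th. The previous paragraph applies to the new link, so $(\mu_b+\mu_c,\lambda_b-\lambda_c,\lambda_b)$ is good. Expanding this triple gives $(\mu_b,\lambda_b,\lambda_b)$ together with
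\[
(\mu_b,-\lambda_c,\lambda_b),\qquad(\mu_c,\lambda_b,\lambda_b),\qquad(\mu_c,-\lambda_c,\lambda_b).
\]
Each of these three contains a meridian and a parallel with different indices, so it is good. Hence $(\mu_b,\lambda_b,\lambda_b)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Apply Proposition~\ref{prop:main} with $K$ empty, and then Lemma~\ref{lem:knots}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
The manifold $Y$ is obtained from $B^4$ by attaching $2$-handles along a framed link $K\subset S^3$, and then a $4$-handle. Any change of basis of $H_2(Y)$ can be realized by handle slides and by reordering and reorienting components. So we may assume that the linking matrix of $K$ is $\hat h$. By Proposition~\ref{prop:main}, after further slides we may assume that $K$ is symmetric with respect to a cover $f_0\colon S^3\to S^3$. By Lemma~\ref{lem:knots}, we may also assume that the branching set $L$ of $f_0$ is a knot, and that surgery on the bands gives a knot $L'$.

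Write $S^4=B^4\cup(S^3\times I)\cup B^4$. Let $B$ be the union of the cone on $L$, the trace of the band surgeries, and the cone on $L'$. This is a closed connected surface with two singular points. Over the first ball, take the cone on $f_0$. Over $S^3\times I$, take the cover given by Lemma~\ref{lem:band}. Together their total spaces form the union of the $0$-handle and the $2$-handles of $Y$. The boundary of this union is $S^3$, and it covers the last $S^3$ with branching set $L'$. Over the second ball, take the cone on this cover. We obtain an irregular dihedral cover of $S^4$ branched along $B$, whose total space is PL homeomorphic, and hence diffeomorphic, to $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homeo}]
Necessity is Theorem~\ref{thm:nec}. By the theorems of Donaldson, Rokhlin and Freedman and the classification of indefinite forms, $Y$ is homeomorphic to $S^4$ or to a connected sum of copies of $\CP^2$, $S^2\times S^2$ and $K3$, with either orientation; see~\cite[\S1.2]{GS}. Such a manifold has a handle decomposition without $1$- and $3$-handles, so Theorem~\ref{thm:suf} applies to it.
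\end{proof}

\appendix
\section{Forms with real multiplication}\label{app}

Let $h$ be a symmetric $n\times n$ matrix over $R$. Diagonalizing $\Lambda$ shows that, over the reals, $\hat h$ is the direct sum of the images of $h$ under the $m$ embeddings of $R$. In particular, $\hat h$ is unimodular exactly when $\det h$ is a unit.

\begin{lem}\label{lem:even}
The form $\hat h$ is even if and only if all the $h_{ii}$ lie in $2R$. If $\hat h$ is even and unimodular, then $n$ is even.
\end{lem}

\begin{proof}
Every vector of $\Z^m$ has the form $re_1$ with $r\in R$, and $\langle h_{ii}re_1,re_1\rangle=\langle h_{ii}e_1,r^2e_1\rangle$. Squaring is surjective on $R/2R$. So these numbers are all even exactly when $h_{ii}e_1\in2\Z^m$, that is, when $h_{ii}\in2R$. In the even unimodular case, $h$ is alternating and invertible over the product of fields $R/2R$, so $n$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
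By Theorems~\ref{thm:nec} and~\ref{thm:suf}, we only need to decide which forms have real multiplication.

(1) Necessity is clear. If $m$ divides $b_2(Y)$ and the form is definite, it is diagonal by Donaldson's theorem, and we take $h=\pm I$. If it is indefinite, let $h$ be a diagonal matrix of $b_2(Y)/m$ units which have $b^+(Y)$ positive conjugates in total. By Lemma~\ref{lem:even}, $\hat h$ is odd. It has the rank and signature of the form of $Y$, so it is isomorphic to that form.

(2) If $\hat h$ has exactly one positive eigenvalue, then $\det(-h)$ is a unit with exactly one negative conjugate. Products of its Galois conjugates have all signatures.

(3) The first assertion follows from Lemma~\ref{lem:even}. Let $p=5$, so that $\Lambda^2=1-\Lambda$. Suppose that $Y$ is spin and that $4$ divides $b_2(Y)$. Its form is a sum of copies of $\pm E_8$ and of an even number of hyperbolic planes. Two hyperbolic planes are given by $h=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $E_8$, use the Gram matrix of the root system $H_4$,
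\[
h=\begin{pmatrix}2&\Lambda&0&0\\ \Lambda&2&1&0\\0&1&2&1\\0&0&1&2\end{pmatrix}.
\]
Its leading minors $2$, $3+\Lambda$, $4+2\Lambda$ and $5+3\Lambda$ are totally positive, and the last has norm~$1$. So $\hat h$ is even, unimodular and positive definite of rank $8$, and is therefore $E_8$.

(4) Since $b_2(K3)=22$, part (3) leaves only $p=3$ and $p=23$. For $p=3$ there is no condition. For $p=23$ we would have $h=\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$, where $u=b^2-4ac$ is a unit. Adjoining a root of $x^2+bx+ac$ to the fraction field of $R$ then gives an extension which is unramified at all finite primes. For $p=23$, the ring $R$ has class number one and units of all signatures, so its narrow class number is one. Hence the extension is trivial and $u$ is a square. Thus $\det h=-u$ is negative at every embedding, and $\hat h$ has signature zero. The signature of $K3$ is $-16$.
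\end{proof}

\end{document}
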